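\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\KL}{\mathcal K}
\newcommand{\En}{\mathcal E}
\newcommand{\Reg}{\mathcal R}
\newcommand{\pen}{\operatorname{pen}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A necessary and sufficient condition\\ for sharp oracle inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask which sharp oracle inequalities are true in regression with fixed design and Gaussian noise. For a family of approximation errors and a penalty, we give a criterion based on inner products of pairs of points. It is necessary for the oracle inequality to hold, and it is sufficient once the penalty is multiplied by $56$. The approximation error keeps the leading constant one. This covers every family of linear estimators and every star-shaped dictionary. It covers arbitrary families if the inequality is also required at larger noise levels. In particular, we obtain the optimal remainder of aggregation for each convex dictionary, up to a universal constant. The main tool is a PAC-Bayesian inequality for exponential weights on midpoints of pairs, which improves the classical one by a negative term. Without this term the remainder can be too large by a power of the sample size. We compute the optimal remainder for Besov bodies. We also show that the same pairwise energy determines the detection threshold of any set of alternatives within a factor $\sqrt2$.
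\end{abstract}

\section{Introduction}

An oracle inequality guarantees that one procedure does almost as well as the best member of a family, whatever the unknown signal. It is called sharp when the approximation error appears with constant one. Sharp inequalities remain informative when every member of the family is far from the truth, and the theory of aggregation was built to produce them. That theory offers many sufficient conditions, together with lower bounds for specially constructed families. It does not say, for the family at hand, how small the remainder can be made. We answer this question in the Gaussian model.

\subsection{Historical remarks and motivation}

Aggregation was formalized by Nemirovski \cite{Nem}, Catoni \cite{Cat} and Yang \cite{Yang}. Tsybakov \cite{Tsy03} found the optimal remainders for model selection, convex and linear aggregation of $M$ fixed vectors, in the worst case over these vectors. Sparse versions are in \cite{RT}. A central upper bound is the PAC-Bayesian inequality for the exponentially weighted aggregate (EWA), due to Leung and Barron \cite{LB} and Dalalyan and Tsybakov \cite{DT}. For a probability measure $\pi$ on $\R^n$ and noise variance $\sigma^2$, it reads
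\begin{equation}\label{classical}
\E\|\hat f_{\rm EWA}-f\|^2\le\inf_p\Big\{\int\|x-f\|^2p(dx)+4\sigma^2\KL(p,\pi)\Big\},
\end{equation}
where $\KL$ is the Kullback--Leibler divergence.

Dalalyan and Salmon \cite{DS} extended \eqref{classical} to possibly uncountable families of affine estimators. By varying $\pi$ they obtained discrete, continuous and sparse oracle inequalities, as well as minimax adaptive estimators. Their conditions on the matrices were relaxed in \cite{DRXZ} and, for finite families, essentially removed by Bellec \cite{Bel}. See \cite{BY} for ordered smoothers and \cite{Peng} for convex combinations. A second group of upper bounds uses the localized Gaussian width \cite{Cha,LRS,Bel2}, and \eqref{classical} is localized in \cite{MVZ}.

The range of applications in \cite{DS} raises the question whether a good choice of prior always gives the best possible inequality. If a constant factor on the approximation error is allowed, the limits of estimation are governed by local metric entropy \cite{LC73,Bir}. Neykov \cite{Ney} showed that entropy gives the minimax rate on every bounded convex set. For sharp inequalities, Rakhlin, Sridharan and Tsybakov \cite{RST} showed, with random design, that the optimal remainder can be much larger than the minimax risk. To our knowledge, no characterization of it was available, even for convex sets in the Gaussian sequence model.

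We give such a characterization. It shows that entropy and Gaussian width can both miss the optimal remainder by a power of the sample size, and that no prior in \eqref{classical} closes the gap. Exponential weights do become optimal, for all the families above, when they are placed on midpoints of pairs and applied in stages.

\subsection{Notation and examples of oracles}

We observe
\begin{equation}\label{model}
Y=f+\xi,\qquad \xi\sim\mathcal N(0,\sigma^2I_n),
\end{equation}
with $f\in\R^n$ unknown and $\sigma>0$ known. The norm $\|\cdot\|$ is the Euclidean one, not divided by $n$. We write $P_f$ for the law of $Y$ and $P_Q=\int P_u\,Q(du)$. Estimators may be randomized; taking the expectation given $Y$ removes the randomization without increasing the risk.

Let $\Lambda$ be any nonempty set. To each $\lambda\in\Lambda$ we attach an \emph{approximation error} $B_\lambda:\R^n\to[0,\infty)$ and a \emph{penalty} $\pen(\lambda)\in[0,\infty)$. The inequality of interest is
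\begin{equation}\label{OI}
\E\|\hat f-f\|^2\le r_\sigma(f):=\inf_{\lambda\in\Lambda}\{B_\lambda(f)+\sigma^2\pen(\lambda)\}
\qquad\text{for all }f\in\R^n .
\end{equation}
The smallest remainder that makes it true is
\[
\Reg_\sigma=\inf_{\hat f}\sup_{f\in\R^n}\{\E\|\hat f-f\|^2-r_\sigma(f)\}.
\]
We call the penalty \emph{attainable} at level $\sigma$ if $\Reg_\sigma\le0$.

\emph{Fixed dictionaries.} Take $\Lambda=T\subset\R^n$, $B_t(f)=\|t-f\|^2$ and $\pen=0$. Then $r_\sigma(f)=d^2(f,T)$, and $\Reg_\sigma=\Reg_\sigma(T)$ is the optimal remainder of aggregation for $T$.

\emph{Model selection and sparsity.} Take $B_\lambda(f)=d^2(f,S_\lambda)$ for linear subspaces $S_\lambda$. Spans of columns of a design matrix give sparsity oracle inequalities.

\emph{Affine estimators.} For $A_\lambda Y+b_\lambda$, take the squared bias $B_\lambda(f)=\|(A_\lambda-I)f+b_\lambda\|^2$. The penalty then contains the variance $\Tr(A_\lambda^\top A_\lambda)$ and the cost of choosing $\lambda$.

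The statements are simplest under the scaling condition
\begin{equation}\tag{S}\label{S}
r_{c\sigma}(cf)\ge c^2r_\sigma(f)\qquad\text{for all }c\ge1,\ f\in\R^n,
\end{equation}
for some choice of the origin. It holds for all families of subspaces and all families of linear estimators, with any penalty. It also holds for every star-shaped dictionary, since then $T/c\subset T$. In particular it holds for every convex dictionary.

\subsection{Organization of the paper}

Section 2 defines the aggregate and states the two main theorems, and Section 3 compares them with earlier bounds. Section 4 treats signal detection. Section 5 evaluates the criterion in examples, which Section 6 applies to Besov bodies. Section 7 concludes. The theorems are proved in the Appendix.

\section{Aggregation of estimators: Main results}

\subsection{Exponential weights on pairs}

Let $\pi$ be a locally finite positive measure on $\R^n$ whose \emph{energy}
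\[
\En_\sigma(\pi)=\iint e^{-\|x-x'\|^2/4\sigma^2}\pi(dx)\pi(dx')
\]
is positive and finite. Draw a pair $(x,x')$ from the law
$\En_\sigma(\pi)^{-1}e^{-\|x-x'\|^2/4\sigma^2}\pi(dx)\pi(dx')$,
and let $Q_\pi$ be the law of the midpoint $(x+x')/2$.

For $0<s\le1$ put $Y^{(s)}=Y+\sigma\sqrt{(1-s)/s}\,Z$, where $Z\sim\mathcal N(0,I_n)$ is independent of $Y$. The \emph{pair aggregate} is
\begin{equation}\label{agg}
\hat f_\pi=\int_0^1\E[\mu_s\mid Y]\,ds,\qquad
\mu_s=\frac{\int u\,e^{-s\|u-Y^{(s)}\|^2/2\sigma^2}Q_\pi(du)}{\int e^{-s\|u-Y^{(s)}\|^2/2\sigma^2}Q_\pi(du)} .
\end{equation}
Thus $\mu_s$ is an exponentially weighted average of midpoints at temperature $2\sigma^2/s$. The average over $s$ is the continuous form of the progressive mixture rule \cite{Cat,Yang}.

\subsection{Main results}

\begin{theorem}\label{thm1}
For every such $\pi$ and every $f\in\R^n$,
\begin{equation}\label{pac}
\E\|\hat f_\pi-f\|^2\le-4\sigma^2\log\int e^{-\|x-f\|^2/4\sigma^2}\pi(dx)+2\sigma^2\log\En_\sigma(\pi).
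\end{equation}
If $\pi$ is a probability measure, the right-hand side equals
\[
\inf_p\Big\{\int\|x-f\|^2p(dx)+4\sigma^2\KL(p,\pi)\Big\}-2\sigma^2\log\frac1{\En_\sigma(\pi)} .
\]
\end{theorem}

This is the bound \eqref{classical}, with the same constants, minus a term that is positive unless $\pi$ is a point mass. The next theorem shows that nothing else is missing from \eqref{classical}, up to constants and localization.

For a point $m\in\R^n$, put
\[
\phi_m(v)=\|v\|^2-r_\sigma(m+v).
\]
This is the gain of the oracle over the constant guess $m$ when $f=m+v$. Define the \emph{capacity}
\begin{equation}\label{Gamma}
\Gamma_\sigma=\sup_{m\in\R^n}\ \sup_\nu\ \log
\frac{\big(\int e^{\phi_m(v)/4\sigma^2}\nu(dv)\big)^2}{\iint e^{2\ip v{v'}/\sigma^2}\nu(dv)\nu(dv')},
\end{equation}
where $\nu$ runs over the finitely supported probability measures on $\R^n$. The formula contains no estimator and no integration over the noise. Set $\Gamma^*_\sigma=\sup_{\tau\ge\sigma}\Gamma_\tau$, where $\Gamma_\tau$ is computed from $r_\tau$.

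\begin{theorem}\label{thm2}
Let $(B_\lambda,\pen(\lambda))_{\lambda\in\Lambda}$ be arbitrary.
\begin{enumerate}
\item[(i)] $\Reg_\sigma\ge2\sigma^2\Gamma_\sigma$.
\item[(ii)] For every $\varepsilon>0$ there is an estimator $\hat f$, obtained by applying finitely many pair aggregates in succession, such that for all $f\in\R^n$,
\[
\E\|\hat f-f\|^2\le\inf_{\lambda\in\Lambda}\{B_\lambda(f)+56\sigma^2\pen(\lambda)\}+112\sigma^2\Gamma^*_\sigma+\varepsilon .
\]
\item[(iii)] Under \eqref{S}, $\Gamma^*_\sigma=\Gamma_\sigma$.
\end{enumerate}
\end{theorem}

The following consequences are immediate.

\begin{corollary}\label{cor}
Under \eqref{S},
\[
\pen\text{ is attainable}\ \Longrightarrow\ \Gamma_\sigma\le0\ \Longrightarrow\ 56\pen\text{ is attainable}.
\]
For every star-shaped set $T\subset\R^n$,
\begin{equation}\label{price}
2\sigma^2\Gamma_\sigma(T)\le\Reg_\sigma(T)\le112\sigma^2\Gamma_\sigma(T).
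\end{equation}
\end{corollary}

\begin{remark}
Without \eqref{S}, both implications hold with $\Gamma_\sigma^*$ in place of $\Gamma_\sigma$, if attainability is required at every level $\tau\ge\sigma$. This form covers all finite dictionaries and all families of affine estimators.
\end{remark}

\begin{remark}
For fixed $m$, the supremum of the ratio in \eqref{Gamma} is the value of a convex quadratic program over positive measures. Its solutions are the priors used in part (ii); see Lemma~\ref{dual}.
\end{remark}

\section{Discussion}

\subsection{The role of the energy term}

For $\pi=\mathcal N(0,2\sigma^2S)$, the right-hand side of \eqref{pac} is
\[
f^\top(I+S)^{-1}f+2\sigma^2\log\det(I+S)-\sigma^2\log\det(I+2S)
\le f^\top(I+S)^{-1}f+\sigma^2\Tr(S^2).
\]
For small $S$, the bound \eqref{classical} has about $2\sigma^2\Tr(S)$ in place of $\sigma^2\Tr(S^2)$. The energy cancels the first-order cost of spreading the prior. This matters when the prior is spread slightly in many directions.

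The usual methods cannot exploit this cancellation. For a closed convex set $T$ and $t\in T$, we have $\phi_t(v)=\sup_{x\in T}\{2\ip{x-t}v-\|x-t\|^2\}$. Let
\[
W_\sigma(T)=\sup_{t\in T}\E\,\phi_t(\xi)
\]
be the localized Gaussian width, in the offset form of \cite{LRS}.

\begin{proposition}\label{proper}
Let $T$ be closed and convex.
\begin{enumerate}
\item[(i)] If the infimum defining $\Reg_\sigma(T)$ is restricted to estimators with values in $T$, its value lies between $W_\sigma(T)/4$ and $W_\sigma(T)$.
\item[(ii)] Let $\pi$ be any probability measure on $\R^n$. If the right-hand side of \eqref{classical} is at most $d^2(f,T)+\rho$ for all $f$, then $\rho\ge W_\sigma(T)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The projection $\hat f$ of $Y$ on $T$ satisfies $\|Y-\hat f\|^2+\|\hat f-t\|^2\le\|Y-t\|^2$ for $t\in T$. Hence $\|\hat f-f\|^2-\|t-f\|^2\le\phi_t(\xi)$, which is the known upper bound \cite{Bel2}.

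For the lower bound, let $f=t+v$ with $v\sim\mathcal N(0,\sigma^2I_n)$. Then $\E[v\mid Y]$ has the law of $\xi/\sqrt2$. So an estimator with values in $T$ has average risk at least $n\sigma^2-\E\phi_t(\xi/\sqrt2)$, while $\E d^2(f,T)=n\sigma^2-\E\phi_t(\xi)$. The function $\phi_t$ is convex, nonnegative and zero at the origin. The difference is therefore at least $(1-2^{-1/2})\E\phi_t(\xi)$.

(ii) The assumption says that $\int e^{-\|x-f\|^2/4\sigma^2}\pi(dx)\ge e^{-(\rho+d^2(f,T))/4\sigma^2}$. Integrating over $f\in\R^n$ gives $e^{\rho/4\sigma^2}\ge\E e^{\phi_t(\sqrt2\xi)/4\sigma^2}$ for all $t\in T$. By Jensen's inequality, $\rho\ge\E\phi_t(\sqrt2\xi)\ge\E\phi_t(\xi)$.
\end{proof}

Part (i) applies to least squares on $T$, and to EWA and $Q$-aggregation over points of $T$. The integral in part (ii) is the Wills functional, which Mourtada \cite{Mou} identified with the regret of universal coding.

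\subsection{Why entropy is not enough}

Let $T_1$ be the union of the segments $[0,\sigma e_j]$, $j\le M$. In \eqref{Gamma}, take $m=0$ and $\nu$ uniform on the points $\sigma\sqrt{(\log M)/2}\,e_j$. The denominator is at most $2$, so $\Reg_\sigma(T_1)\ge c\sigma^2\sqrt{\log M}$ for large $M$.

By the Johnson--Lindenstrauss lemma, some linear map into dimension $O(\log M)$ changes the norms of all $2$-sparse vectors by a factor of at most $2$. The image $T_2$ of $T_1$ lies in a ball of radius $2\sigma$, and Proposition~\ref{lq} below gives $\Reg_\sigma(T_2)\le C\sigma^2(\log M)^{1/3}$.

These two star-shaped sets have the same distances up to a factor $2$, but their optimal remainders have different orders. So no formula that is stable under such distortions can replace \eqref{price}. This rules out the usual entropy and chaining functionals.

\subsection{Relation to previous work and limits of our results}

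Several ingredients of the proofs are known: the expression of Kullback--Leibler divergence as integrated quadratic risk \cite{GSV,GLX}, sample cloning \cite{Nem}, successive localization \cite{LC73,Ney}, the Fock space \cite{Bar}, and the Gauss variational problem of potential theory. The denominator in \eqref{Gamma} is the second moment used in Ingster's lower bounds \cite{IS}. The new step is Lemma~\ref{key}, which turns this second moment into an \emph{upper} bound on risk.

The results have three limits. First, for affine estimators the variance is part of the penalty, so it is multiplied by $56$. The inequalities of \cite{DS,Bel}, where they apply, keep constant one on the variance too. Second, the noise is Gaussian and isotropic with known level. A known covariance $\Sigma\preceq\sigma^2I_n$ can be handled in the upper bounds by adding noise, but the lower bound then need not hold. Third, we make no claim about computing time.

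\section{Signal detection}

Formula \eqref{Gamma} weighs the gain of the oracle against a pairwise energy of the perturbation $v$. We now show that this energy measures how detectable $v$ is. Let $\sigma=1$. For a nonempty set $\Theta\subset\R^n$, define
\[
\gamma(\Theta)=\inf_{0\le\psi\le1}\Big\{\E_0\psi(Y)+\sup_{v\in\Theta}\E_v[1-\psi(Y)]\Big\},\qquad
\chi(\Theta)=\inf_\nu\iint e^{\ip v{v'}}\nu(dv)\nu(dv'),
\]
where $\nu$ runs over the finitely supported probability measures on $\Theta$. Thus $\gamma(\Theta)$ is the minimax error for testing $f=0$ against $f\in\Theta$.

\begin{theorem}\label{thm3}
For every $\Theta$ and every $0<\rho<1/\sqrt2$,
\[
\frac1{2\chi(\Theta)}\le\gamma(\Theta)\le2\,\chi(\rho\Theta)^{-(1-2\rho^2)/(2-2\rho^2)} .
\]
\end{theorem}

The first inequality is the classical second moment bound. Its tightness has been studied one family at a time \cite{IS,ABDL}; related integrability questions for random Gaussian shifts appear in \cite{Sha}. The second inequality shows that the method always gives the right rate. Consistent detection requires $\chi(\Theta)\to\infty$, and it is possible as soon as $\chi(\rho\Theta)\to\infty$ for some $\rho<1/\sqrt2$.

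The constant $1/\sqrt2$ is optimal. For $\Theta=\{ae_1,\dots,ae_M\}$ we have $\chi(\Theta)=1+(e^{a^2}-1)/M$, while the detection threshold is $a\sim\sqrt{2\log M}$.

\section{Examples of sharp oracle inequalities}

Any $\nu$ gives a lower bound on $\Gamma_\sigma$. Upper bounds come from analytic majorants. For a power series $F(v)=\sum_\beta c_\beta v^\beta$ on $\R^n$, let
\[
\|F\|_\circ^2=\sum_\beta c_\beta^2\,\beta!\,2^{-|\beta|}.
\]
Expanding the exponential and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Big(\int F\,d\nu\Big)^2\le\|F\|_\circ^2\iint e^{2\ip v{v'}}\nu(dv)\nu(dv').
\end{equation}
This norm is multiplicative over products of functions of different coordinates. Moreover,
\begin{equation}\label{norms}
\|e^{\ip z\cdot}\|_\circ^2=e^{\|z\|^2/2},\qquad
\|e^{a\|\cdot\|^2}\|_\circ^2=(1-a^2)^{-n/2}\quad(|a|<1).
\end{equation}
Since $\phi_m(v)\le\|v\|^2$, rescaling shows that $\Gamma_\sigma\le\frac n2\log\frac{16}{15}$ in all cases. Hence $\Gamma^*_\sigma$ is always finite.

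\subsection{Discrete oracle inequality}

Let $\Lambda$ be finite and $B_\lambda(f)=\|f_\lambda-f\|^2$. Bound the maximum over $\lambda$ in $e^{\phi_m/4\sigma^2}$ by a sum. Then \eqref{CS}, \eqref{norms} and the triangle inequality give
\[
\Gamma_\sigma\le2\sup_m\log\sum_\lambda\exp\Big(-\frac{\pen(\lambda)}4-\frac{3\|f_\lambda-m\|^2}{16\sigma^2}\Big).
\]
The usual condition $\sum_\lambda e^{-\pen(\lambda)/4}\le1$ is therefore a special case of $\Gamma^*_\sigma\le0$.

\subsection{Symmetric convex dictionaries}

Here one majorant serves for all centers $m$.

\begin{proposition}\label{sym}
Let $T=-T$ be closed and convex. If $F(v)\ge\sup_{t\in2T}e^{\ip tv-\|t\|^2/2}$ for all $v\in\R^n$, then $\Gamma_1(T)\le\log\|F\|_\circ$.
\end{proposition}

\begin{proof}
Let $m+z$ be the projection of $m$ on $T$. Each point of $T$ has the form $m+z+t$ with $t\in2T$ and $\ip tz\ge0$. Hence $e^{\phi_m(v)/2}\le e^{\ip zv-\|z\|^2/2}F(v)$, and
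\[
\Big(\int e^{\phi_m/4}d\nu\Big)^2\le\int e^{\ip zv-\|z\|^2/2}\nu(dv)\int F\,d\nu .
\]
Apply \eqref{CS} to both factors. By \eqref{norms}, the first integrand has norm at most one.
\end{proof}

\subsection{Oracle inequalities for $\ell_q$-bodies}

\begin{proposition}\label{lq}
Let $1<q\le2$ and $T=\{t:\sum_i|t_i/a_i|^q\le1\}$, with $a_i>0$ and $\max_ia_i\ge\sigma$. Let $\rho>0$ be the unique solution of
\begin{equation}\label{fixed}
\rho=\sum_{i=1}^n\min\Big\{1,\Big(\frac{a_i^q}{\sigma^q\rho}\Big)^{2/(q-1)}\Big\}.
\end{equation}
Then $\sigma^2\rho/216\le\Reg_\sigma(T)\le C_q\sigma^2\rho$, where $C_q$ depends only on $q$.
\end{proposition}

\begin{proof}
Take $\sigma=1$. Put $q'=q/(q-1)$, $\kappa_i=(a_i^q/\rho)^{1/(q-1)}$ and $\epsilon_i=\min(1,\kappa_i)$. Then $\sum_i\epsilon_i^2=\rho$, and $\rho\ge1$ because $\max_ia_i\ge1$. By \eqref{price}, it suffices to bound $\Gamma_1(T)$.

\emph{Upper bound.} Young's inequality gives $2|t_iv_i|\le\rho|t_i/(2a_i)|^q+\kappa_i|4v_i|^{q'}$. So, for $t\in2T$,
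\[
2\ip tv-\|t\|^2\le\rho+\sum_i\min\{v_i^2,\kappa_i|4v_i|^{q'}\}.
\]
Let $h(x)=e^{3x^2/4}-1$. Using $e^y\le1+ye^y$ and $q'\ge2$, we get
\[
e^{\min\{x^2,\kappa_i|4x|^{q'}\}/2}\le1+\epsilon_i(x^2+|4x|^{q'})e^{x^2/2}\le1+c_q\epsilon_ih(x)
\]
for a constant $c_q$. Proposition~\ref{sym} thus applies to $F(v)=e^{\rho/2}\prod_i(1+c_q\epsilon_ih(v_i))$. Since $h(0)=0$ and $\|h\|_\circ^2=4/\sqrt7-1<1$, it gives $\Gamma_1(T)\le(1+c_q^2)\rho/2$.

\emph{Lower bound.} Let the $v_i\in\{-1,0,1\}$ be independent and symmetric, with $\mathbb P(v_i\ne0)=c\epsilon_i$ and $c=1/36$. For an independent copy $v'$,
\[
\log\E e^{2\ip v{v'}}\le c^2\rho(\cosh2-1)\le3c^2\rho .
\]
Put $D=1+\sum_j(\epsilon_j/a_j)^qv_j^2$ and $t_i=\epsilon_iv_i/D$. Then $t\in T$, so $\phi_0(v)\ge\sum_i\epsilon_iv_i^2/D$. As $(\epsilon_j/a_j)^q\le\epsilon_j/\rho$, we have $\E[D\mid v_i\ne0]\le1+1/\rho+c\le3$. Jensen's inequality gives $\E\phi_0(v)\ge c\rho/3$. A second use of it in \eqref{Gamma} gives $\Gamma_1(T)\ge c\rho/6-3c^2\rho=\rho/432$.
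\end{proof}

\section{Application to minimax estimation under misspecification}

Let $\sigma^2=1/n$, $1<q\le2$ and $\alpha>1/q-1/2$. Put $b=\alpha+1/2-1/q$ and $a_i=i^{-b}$ for $i\le n$. The corresponding set $T$ is the Besov body $B^\alpha_{q,q}$, which for $q=2$ is a Sobolev ellipsoid. When $f\in T$, the minimax risk has order $n^{-2\alpha/(2\alpha+1)}$ \cite{DJ}. The next result gives the price of dropping the assumption $f\in T$.

\begin{proposition}\label{besov}
With constants depending only on $\alpha$ and $q$,
\[
\Reg_\sigma(T)\asymp
\begin{cases}
n^{-2\alpha/(2\alpha+1)},&\alpha>1/(2q),\\[2pt]
n^{-2q\alpha/(q+1)},&\alpha<1/(2q).
\end{cases}
\]
On the other hand, $W_\sigma(T)\ge n^{-\alpha}/2$.
\end{proposition}

\begin{proof}
Define $k$ by $k^{-bq}=\sigma^q\rho$. Equation \eqref{fixed} becomes $\rho=\sum_{i\le n}\min\{1,(k/i)^{2bq'}\}$, and $2bq'>1$ exactly when $\alpha>1/(2q)$. For $1\le k\le n$, the sum has order $k$ in that case, and order $n(k/n)^{2bq'}$ when $\alpha<1/(2q)$. Solving gives $\rho\asymp n^{1/(2\alpha+1)}$ and $\rho\asymp n^{1-2q\alpha/(q+1)}$, respectively. In the second case the same order of the sum holds for $k<1$, so this causes no restriction.

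For the width, let $h=n^{-\alpha-1/2}\le\sigma$. The vector $(h\operatorname{sign}\xi_i)_{i\le n}$ lies in $T$. Hence $W_\sigma(T)\ge n(2h\sigma\sqrt{2/\pi}-h^2)\ge nh\sigma/2$.
\end{proof}

By Proposition~\ref{proper}, for $\alpha<1/2$ every aggregate with values in $T$ loses a power of $n$, and so does every application of \eqref{classical}. Yet the minimax rate remains attainable as the remainder of a sharp oracle inequality for all $\alpha>1/(2q)$. For Sobolev ellipsoids, the transition is at smoothness $1/4$.

\begin{remark}
For $q=2$ a linear estimator attains the optimal order. Put $\kappa=\sigma^2\rho$ and $A=\operatorname{diag}\big(1-\sqrt{\kappa/(\kappa+a_i^2)}\big)$. Lagrangian duality gives $d^2(f,T)\ge\|(I-A)f\|^2-\kappa$, and $\Tr(A^2)\le\rho$. So $AY$ has remainder at most $2\sigma^2\rho$. In contrast, a diagonal filter with a zero weight, such as Pinsker's, has infinite remainder: let the discarded coordinate of $f$ tend to infinity.
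\end{remark}

\section{Summary and future work}

The capacity \eqref{Gamma} decides which sharp oracle inequalities hold in Gaussian noise, up to a universal factor on the penalty. It gives the optimal remainder for each star-shaped dictionary, and exponential weights on midpoints attain it. We leave open the corresponding characterization with constant one on the variance of affine estimators. We also leave open the case of ill-posed inverse problems, where the loss and the noise define different inner products.

\appendix
\section{Proofs of main theorems}

\subsection{A mean value inequality}

\begin{lemma}\label{key}
If $0<\En_\sigma(\pi)<\infty$, then for all $f\in\R^n$,
\[
\KL(P_f,P_{Q_\pi})\le-2\log\int e^{-\|x-f\|^2/4\sigma^2}\pi(dx)+\log\En_\sigma(\pi).
\]
\end{lemma}

\begin{proof}
By translation and scaling, take $f=0$ and $\sigma=1$, and write $\En=\En_1(\pi)$. The Gaussian kernel is positive definite. The Cauchy--Schwarz inequality, applied to restrictions of $\pi$ to balls, gives $\int e^{-\|x-a\|^2/4}\pi(dx)\le\sqrt\En$ for every $a\in\R^n$. Hence
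\[
G(z)=\int\exp\Big(\frac12\sum_jx_jz_j-\frac{\|x\|^2}4\Big)\pi(dx)
\]
converges absolutely and is entire on $\mathbb C^n$.

Let $\zeta\sim\mathcal N(0,I_n)$ be independent of $\xi$, and write $u=(x+x')/2$. We have
\[
\E e^{i\ip{x-x'}\zeta/2}=e^{-\|x-x'\|^2/8},\qquad
\frac{\|x\|^2+\|x'\|^2}4=\frac{\|u\|^2}2+\frac{\|x-x'\|^2}8 .
\]
Therefore, for $y\in\R^n$,
\begin{equation}\label{square}
\E|G(y+i\zeta)|^2=\iint e^{\ip uy-\|u\|^2/2}e^{-\|x-x'\|^2/4}\pi(dx)\pi(dx')
=\En\,\frac{dP_{Q_\pi}}{dP_0}(y).
\end{equation}
Put $w=\xi+i\zeta$. By \eqref{square}, $\E|G(w)|^2=\En$, so the positive part of $\log|G(w)|$ is integrable. For each real $\theta$, the vector $e^{i\theta}w$ has the law of $w$. For fixed $w$, the function $z\mapsto\log|G(zw)|$ is subharmonic on $\mathbb C$. Thus
\[
\E\log|G(w)|=\E\,\frac1{2\pi}\int_0^{2\pi}\log|G(e^{i\theta}w)|\,d\theta\ge\log G(0).
\]
Finally, \eqref{square} and Jensen's inequality in $\zeta$ give
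\[
-\KL(P_0,P_{Q_\pi})\ge\E\log|G(w)|^2-\log\En\ge2\log G(0)-\log\En .\qedhere
\]
\end{proof}

\subsection{An auxiliary result}

\begin{lemma}\label{dual}
Let $k(v,v')=e^{a\ip v{v'}}$ with $a>0$, and write $I(\nu)=\iint k\,d\nu\,d\nu$. Let $g:\R^n\to(0,\infty)$ be any function such that
\[
c:=\sup_\nu\frac{(\int g\,d\nu)^2}{I(\nu)}<\infty,
\]
the supremum being over finitely supported probability measures. Then there is a finite positive measure $\nu$ with $I(\nu)\le c$ and $\int k(v,v')\nu(dv')\ge g(v)$ for all $v\in\R^n$.
\end{lemma}

\begin{proof}
Every finitely supported positive measure $\nu$ satisfies
\[
I(\nu)-2\int g\,d\nu\ge I(\nu)-2\sqrt{cI(\nu)}\ge-c .
\]
Take a maximizing sequence, rescaled so that $I(\nu_j)=\int g\,d\nu_j=c_j\uparrow c$. Put $F_j(v)=\int k(v,v')\nu_j(dv')$. The last display, applied to $\nu_j+t\delta_v$ with $t>0$, gives
\[
2t\{F_j(v)-g(v)\}+t^2k(v,v)\ge c_j-c .
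\]
Letting $j\to\infty$ and then $t\to0$, we get $\liminf_jF_j(v)\ge g(v)$.

Positive definiteness gives $F_j(v)^2\le c\,k(v,v)$. So the masses of the $\nu_j$, and each of their exponential moments, are bounded in $j$. A subsequence therefore converges weakly to a finite measure $\nu$. By uniform integrability, $F_j(v)\to\int k(v,v')\nu(dv')$ along it for every $v$. Since $k$ is continuous and positive, $I(\nu)\le\liminf_j I(\nu_j)=c$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

The construction \eqref{agg} commutes with translations and scalings of $(f,\pi,\sigma)$, so take $f=0$ and $\sigma=1$. Let $(b_s)$ be a standard Brownian motion in $\R^n$, and put
\[
L_s=\int e^{\ip u{b_s}-s\|u\|^2/2}Q_\pi(du).
\]
This is a positive martingale with mean one, and $-\E\log L_1=\KL(P_0,P_{Q_\pi})$ is finite by Lemma~\ref{key}. The vector $b_s/s$ has the law of $Y^{(s)}$. Let $\tilde\mu_s$ denote $\mu_s$ computed from it. For $s>0$, It\^o's formula gives
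\[
d\log L_s=\ip{\tilde\mu_s}{db_s}-\tfrac12\|\tilde\mu_s\|^2ds .
\]
Fix $s_0\in(0,1)$. Let $T_N$ be the first time at which $\int_{s_0}^{\,\cdot}\|\tilde\mu_s\|^2ds$ reaches $N$, or $1$ if that is earlier. Jensen's inequality gives $\E\log L_{s_0}\le0$ and $\E\log L_{T_N}\ge\E\log L_1$. Hence
\[
\frac12\E\int_{s_0}^{T_N}\|\tilde\mu_s\|^2ds=\E\log L_{s_0}-\E\log L_{T_N}\le\KL(P_0,P_{Q_\pi}).
\]
Let $N\to\infty$ and $s_0\to0$. By convexity,
\[
\E\|\hat f_\pi\|^2\le\int_0^1\E\|\mu_s\|^2ds\le2\KL(P_0,P_{Q_\pi}).
\]
Lemma~\ref{key} now yields \eqref{pac}. The second form is the Gibbs variational formula. \qed

\subsection{Proof of Theorem \ref{thm2}}

\emph{Assertion} (i). By scaling, take $\sigma=1$. Fix $m$ and $\nu$, and let $\Pi$ be the probability measure proportional to $e^{\phi_m/4}\nu$. For $v\sim\Pi$ put
\[
H(s)=\E\big\|\E[v\mid\sqrt s\,v+\xi]\big\|^2 .
\]
This function is nondecreasing in $s$. The Bayes risk for $f=m+v$ is $\E\|v\|^2-H(1)$, so
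\begin{equation}\label{bayes}
\Reg_1\ge\int\phi_m\,d\Pi-H(1).
\end{equation}
Let $P'$ and $P$ be the laws of $\sqrt2\,v+\xi$ when $v\sim\Pi$ and $v\sim\nu$, respectively. By \cite{GSV}, the mutual information between $v$ and $\sqrt s\,v+\xi$ has derivative $(\E\|v\|^2-H(s))/2$ in $s$. At $s=2$ this information equals $\E\|v\|^2-\KL(P',P_0)$. Hence
\[
2\KL(P',P_0)=\int_0^2H(s)\,ds\ge H(1).
\]
Put $L=dP/dP_0$. The Gibbs variational formula and data processing give
\begin{align*}
\KL(P',P_0)&=\KL(P',P)+\int\log L\,dP'\le2\KL(P',P)+\log\int L\,dP\\
&\le2\KL(\Pi,\nu)+\log\iint e^{2\ip v{v'}}\nu(dv)\nu(dv').
\end{align*}
By the choice of $\Pi$, we have $\int\phi_m\,d\Pi-4\KL(\Pi,\nu)=4\log\int e^{\phi_m/4}d\nu$. Substituting in \eqref{bayes},
\[
\Reg_1\ge4\log\int e^{\phi_m/4}d\nu-2\log\iint e^{2\ip v{v'}}\nu(dv)\nu(dv').
\]
It remains to take the supremum over $m$ and $\nu$.

\medskip
\emph{Assertion} (ii). We first show how one observation at noise level $\tau\ge\sigma/2$ improves a given guess $m$. Apply Lemma~\ref{dual} with
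\[
k(v,v')=e^{\ip v{v'}/2\tau^2},\qquad
g(v)=\exp\frac{\|v\|^2-r_{2\tau}(m+v)}{16\tau^2}.
\]
By \eqref{Gamma}, its constant satisfies $\log c\le\Gamma_{2\tau}\le\Gamma_\sigma^*$. Let $\nu$ be the resulting measure, and let $\pi_{m,\tau}$ be the image of $e^{\|v\|^2/4\tau^2}\nu(dv)$ under $v\mapsto m+v$. Then $\En_\tau(\pi_{m,\tau})=I(\nu)\in(0,c]$, and
\[
\int e^{-\|x-f\|^2/4\tau^2}\pi_{m,\tau}(dx)\ge e^{-\|f-m\|^2/4\tau^2}g(f-m).
\]
By Theorem~\ref{thm1}, the pair aggregate with this prior, computed from an $\mathcal N(f,\tau^2I_n)$ observation, has risk at most
\begin{equation}\label{step}
\tfrac34\|m-f\|^2+\tfrac14r_{2\tau}(f)+2\tau^2\Gamma^*_\sigma .
\end{equation}

Now put $\tau_j^2=8(8/7)^j\sigma^2$ for $j\ge0$, so that
\[
\sum_{j\ge0}\frac{\sigma^2}{\tau_j^2}=1,\qquad\sum_{j\ge0}\Big(\frac34\Big)^j\tau_j^2=56\sigma^2 .
\]
From $Y$ and an independent Brownian bridge we can build the process $(sf+\sigma b_s)_{0\le s\le1}$. Its normalized increments over disjoint intervals of lengths $\sigma^2/\tau_j^2$ are independent vectors $Y_j\sim\mathcal N(f,\tau_j^2I_n)$.

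Fix $J\ge1$ and $\eta>0$, and start from $\hat f_J=Y_J$. For $j=J-1,\dots,0$, round each coordinate of $\hat f_{j+1}$, randomly and without bias, to a neighboring point of $\eta\mathbb Z$. Call the result $m_j$. Let $\hat f_j$ be the pair aggregate with prior $\pi_{m_j,\tau_j}$, computed from $Y_j$. The rounding adds at most $n\eta^2$ to the risk. It leaves only countably many priors, so the procedure is measurable.

Write $e_j=\E\|\hat f_j-f\|^2$. Since $m_j$ is independent of $Y_j$, the bound \eqref{step} gives, for every $\lambda$,
\[
e_j\le\tfrac34(e_{j+1}+n\eta^2)+\tfrac14B_\lambda(f)+\tau_j^2\{\pen(\lambda)+2\Gamma_\sigma^*\}.
\]
Iterating from $e_J=n\tau_J^2$, we obtain
\[
e_0\le B_\lambda(f)+56\sigma^2\pen(\lambda)+112\sigma^2\{1-(6/7)^J\}\Gamma^*_\sigma+8n\sigma^2(6/7)^J+3n\eta^2 .
\]
Take $J$ large and $\eta$ small. These choices do not depend on $f$ or $\lambda$.

\medskip
\emph{Assertion} (iii). The capacity does not depend on the origin. For $c\ge1$, substitute $(cm,cv)$ for $(m,v)$ in the definition of $\Gamma_{c\sigma}$. Condition \eqref{S} then gives $\Gamma_{c\sigma}\le\Gamma_\sigma$. \qed

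\subsection{Proof of Theorem \ref{thm3}}

By Le Cam's minimax theorem for tests \cite[Chapter 16]{LC86}, $\gamma(\Theta)$ is the supremum of $\int\min(dP_0,dP_\Pi)$ over the finitely supported probability measures $\Pi$ on $\Theta$. This affinity is at least $\frac12e^{-\KL(P_\Pi,P_0)}$ \cite[Lemma 2.6]{Tsy09}. Also $\KL(P_\Pi,P_0)\le\log\iint e^{\ip v{v'}}d\Pi\,d\Pi$ by Jensen's inequality. This proves the lower bound.

For the upper bound, fix $\Pi$ and let $\delta>0$ be its affinity. Put $L_v=dP_v/dP_0$, $L=\int L_v\,\Pi(dv)$ and $w=\min(1,1/L)$. Then $\int\E w(v+\xi)\,\Pi(dv)=\delta$. Hence the set $A=\{v:\E w(v+\xi)\ge\delta/2\}$ has $\Pi(A)\ge\delta/2$.

Let $Uh(y)=\E h(\rho y+\sqrt{1-\rho^2}\,\xi)$, and put $h_v=U[w(v+\cdot)]$. A Gaussian shift gives $U(L_vw)(y)=L_{\rho v}(y)h_v(y-\rho v)$. Since $Lw\le1$,
\[
\int L_{\rho v}(y)h_v(y-\rho v)\,\Pi(dv)\le1 .
\]
By the Cauchy--Schwarz inequality,
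\[
\Big(\int_AL_{\rho v}(y)\,\Pi(dv)\Big)^2\le\int_A\frac{L_{\rho v}(y)}{h_v(y-\rho v)}\,\Pi(dv).
\]
Integrating with respect to $P_0$ yields
\begin{equation}\label{chi}
\Pi(A)^2\chi(\rho\Theta)\le\int_A\E[1/h_v(\xi)]\,\Pi(dv).
\end{equation}

Borell's reverse hypercontractive inequality \cite{Bor} states that $\|Uh\|_{L^r(P_0)}\ge\|h\|_{L^p(P_0)}$ for positive $h$, whenever $r\le p<1$ and $\rho^2\le(1-p)/(1-r)$. Take $r=-1$ and $p=1-2\rho^2$. Since $w^p\ge w$, we get $\E[1/h_v(\xi)]\le(2/\delta)^{1/p}$ for $v\in A$. By \eqref{chi}, $\chi(\rho\Theta)\le(2/\delta)^{1+1/p}$, that is, $\delta\le2\chi(\rho\Theta)^{-p/(1+p)}$. Taking the supremum over $\Pi$ completes the proof. \qed

\end{document}
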